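\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\tr}{\mathbf{T}}
\newcommand{\cut}{\overline{\mathbf{T}}}
\newcommand{\ptcut}{\overline{\mathbf{T}}_{\bullet}}
\newcommand{\abstr}{\mathbf{T}_{\mathrm{abs}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tensor}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\done}{\hspace*{\fill}$\Box$}

\newtheorem{taller}[subsection]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}%
{\end{taller}}

\begin{document}

\begin{center}
{\LARGE A short proof of the categorification\\[6pt]
of Hopf algebras of rooted trees}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Kock categorified the Connes--Kreimer bialgebra of $P$-trees by means of a
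  polynomial monoidal structure on tree-indexed families of finite sets.  We
  prove his theorem directly from the definitions, for every finitary
  polynomial endofunctor $P$, with the pentagon and triangle equations included.
  When trees are written as sets of paths, the associator moves one bracket,
  and the pentagon is the associativity of concatenation.  We also show that
  the theorem does not extend to undecorated trees.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{blanko}{The Connes--Kreimer bialgebra and its categorification.}
  Cutting a rooted tree in all possible ways defines the comultiplication of
  Connes and Kreimer~\cite{CK} and, dually, Butcher's composition law for
  integration methods~\cite{Butcher}.  Kock~\cite{Kock:cat} lifted this law from
  numbers to finite sets.  Let $\A$ be the category of finite sets, and $\tr$
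  the set of isomorphism classes of trees decorated by a finitary polynomial
  endofunctor $P$.  His main result, \cite[Theorem~6.1]{Kock:cat}, says that
  $\A^\tr$ is a monoidal category under
  \begin{equation}\label{eq:cuts}
    (X\tensor Y)_T \;=\; \sum_{R\subset T}
    \Big(\prod_{u\in L(R)} X_{u^{-1}T}\Big)\times Y_R .
  \end{equation}
  Here $R$ runs over the subtrees of $T$ containing the root, $L(R)$ is the set
  of leaves of $R$, and $u^{-1}T$ is the part of $T$ above $u$.
\end{blanko}

\begin{blanko}{Elements and paths.}
  The original proof computes four composites of polynomial functors, using
  Beck--Chevalley isomorphisms, distributivity, and several auxiliary sets of
  trees with cuts and marks.  For the pentagon it appeals to a general coherence
  principle.

  Two choices make these computations unnecessary.  First, we do not fix $T$
  in~\eqref{eq:cuts}, but take the elements over all $T$ together.  A $P$-tree
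  with a cut is determined by its pieces, so the sum over cuts disappears and
  there is nothing to distribute.  Second, we name each leaf by the path leading
  to it from the root.  The leaves of a grafted tree are then literally
  concatenations $uv$, and the two coherence equations reduce to
  $(uv)w=u(vw)$ and $u1=u$.
\end{blanko}

\begin{blanko}{$P$-trees and abstract trees.}
  The theorem is stated for $P$-trees, but it is remarked in \cite[\S6 and
  7.2]{Kock:cat} that the construction carries over to abstract (undecorated)
  trees.  It turns out that in that setting no choice of associativity and unit
  isomorphisms is coherent.  Thus coherence does need checking, and the
  decorations cannot be dropped.
\end{blanko}

\begin{blanko}{Outline of the paper.}
  Section~\ref{Sec:trees} contains the definitions and one lemma on grafting.
  The theorem is stated and proved in Section~\ref{Sec:monoidal}; the proof uses
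  no outside results.  Section~\ref{Sec:beyond}, on which nothing else depends,
  treats abstract trees.
\end{blanko}

\begin{blanko}{Related work.}
  The shortest other route to the theorem that we know goes through generalised
  operads.  For a cartesian monad $F$ on a category $\mathcal{E}$ with finite
  limits, the slice $\mathcal{E}/F1$ is monoidal under
  $(X,Y)\mapsto FX\times_{F1}Y$.  This goes back to Burroni~\cite{Burroni} and to
  Kelly's clubs~\cite{Kelly}; see also Leinster~\cite{Leinster} and
  Gambino--Kock~\cite{GK}.  Our description~\ref{elements} of the tensor product
  is this substitution product for the free monad on $P$, and our associator is
  the usual one for substitution.  To prove the theorem along that route one
  must
  \begin{enumerate}
    \item[(a)] describe grafting and identify the product with~\eqref{eq:cuts};
    \item[(b)] verify the monad laws for grafting;
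    \item[(c)] show that the monad is cartesian;
    \item[(d)] prove the general theorem, either by constructing the bicategory
    of $F$-spans, or by identifying $\mathcal{E}/F1$ with the cartesian
    transformations into $F$ and transporting composition of functors.
  \end{enumerate}
  We keep (a).  In terms of paths, a calculation of the size of (b) then gives
  the monoidal structure itself, so that (c) and (d) drop out.

  The closest elementwise argument is Lack's~\cite{Lack}.  He obtains a skew
  monoidal product of the shape~\eqref{eq:cuts} from any operadic category.  To
  apply it one must still verify the axioms of an operadic category and three
  invertibility conditions.  G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}
  categorify the same bialgebra differently, by a decomposition space of
  forests.

  Naming positions in a tree by paths is due to Gorn~\cite{Gorn}, and such
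  addresses are used for grafting $P$-trees by Ho Thanh and Leena
  Subramaniam~\cite{HL}.  The ingredients of our proof are therefore known, and
  the contribution is that they suffice without any of the general theory.  We
  are not aware of an earlier source for Proposition~\ref{nogo}.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial functors and $P$-trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:trees}

\begin{blanko}{Families and polynomial functors.}
  For a set $J$, the objects of $\A^J$ are families $X=(X_j\mid j\in J)$ of
  finite sets.  An \emph{element} of $X$ is an element $x$ of the disjoint union
  $\sum_j X_j$.  We write $|x|$ for its index, and say that $x$ lies \emph{over}
  $|x|$.  A morphism of families is a map on elements that preserves the index.

  A diagram of sets $J\xleftarrow{s}E\xrightarrow{\pi}B\xrightarrow{t}K$
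  represents the \emph{polynomial functor}
  \[
    X\longmapsto
    \Big(\sum_{b\in t^{-1}(k)}\ \prod_{a\in\pi^{-1}(b)} X_{s(a)}
    \ \Big|\ k\in K\Big).
  \]
  It is \emph{finitary} if $\pi$ has finite fibres.  If $t$ has finite fibres as
  well, it maps $\A^J$ to $\A^K$.  From now on we fix a finitary polynomial
  endofunctor $P$, represented by
  \[
    I\xleftarrow{\ s\ }E\xrightarrow{\ \pi\ }B\xrightarrow{\ t\ }I .
  \]
  The three sets may be infinite.
\end{blanko}

\begin{blanko}{Trees and $P$-trees.}\label{trees}
  The definitions are those of~\cite{Kock:trees,Kock:cat}.  A \emph{tree} has
  finitely many edges and nodes, and each node has one output edge and a
  possibly empty set of input edges.  No edge is the output of two nodes.  One
  edge, the \emph{root}, is an input of no node, and every other edge is an input
  of exactly one.  From any edge, passing repeatedly from input to output leads
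  to the root.  The \emph{leaves} are the edges that are not outputs.  A
  \emph{cut} is a subtree containing the root, where subtrees are required to
  contain all edges incident to their nodes.

  In a \emph{$P$-tree}, each edge has a colour in $I$ and each node a label in
  $B$.  For a node labelled $b$, the output has colour $t(b)$, the inputs come
  with a bijection to $\pi^{-1}(b)$, and the input corresponding to $a$ has
  colour $s(a)$.  Isomorphisms preserve all these data.
\end{blanko}

\begin{blanko}{$P$-trees as sets of paths.}\label{paths}
  Form the directed graph with vertex set $I+B$, an arrow $t(b)\to b$ for each
  $b\in B$, and an arrow $\pi(a)\to s(a)$ for each $a\in E$.  For paths in this
  graph, $uv$ means $u$ followed by $v$, and $1_i$ is the empty path at $i$.  A
  \emph{child} of a path is an extension of it by one arrow.

  The walk from the root of a $P$-tree to one of its edges or nodes traces a path
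  in the graph, the \emph{address} of that edge or node.  Different steps out of
  the same place trace different arrows, so the addresses are distinct.  They
  form a finite, nonempty, prefix-closed set $T$ of paths, all starting at the
  same vertex of $I$ (the root colour), such that
  \begin{itemize}
    \item[$(*)$] a member ending in $B$ has all its children in $T$, and a member
    ending in $I$ has at most one child in $T$.
  \end{itemize}
  Conversely, any such set is a $P$-tree in which each member is its own address.
  Its edges are the members ending in $I$ and its nodes those ending in $B$, each
  decorated by its endpoint; the output of a node is its parent and the inputs
  are its children.  Since isomorphisms preserve addresses, every $P$-tree is
  isomorphic to exactly one such set, by exactly one isomorphism.

  We therefore take $\tr$ to be the set of these sets of paths.  An isomorphism
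  class of $P$-trees with a cut is then just an inclusion $R\subset T$ between
  members of $\tr$.  The set $L(T)$ of leaves consists of the members ending in
  $I$ that have no child in $T$.  The tree above an edge $u$ is
  $u^{-1}T=\{v\mid uv\in T\}$, and the trivial tree of colour $i$ is $\{1_i\}$.
\end{blanko}

\begin{blanko}{Lemma.}\label{graft}
  {\em Let $R\in\tr$, and for each $u\in L(R)$ let $S_u\in\tr$ have the endpoint
  of $u$ as root colour.  Then
  \[
    T=R\cup\bigcup_{u\in L(R)}uS_u
  \]
  belongs to $\tr$, and $L(T)$ is the disjoint union of the sets $uL(S_u)$.
  Every cut $R\subset T$ arises in this way from exactly one family, namely
  $S_u=u^{-1}T$.}

  \medskip\noindent\emph{Proof.}
  No member of $R$ properly extends a leaf of $R$.  Hence $T$ is the disjoint
  union of $R\setminus L(R)$ and the sets $uS_u$, and $u^{-1}T=S_u$.  It is finite
  and prefix-closed.  A member of $R\setminus L(R)$ has the same children in $T$
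  as in $R$, and the children of $uv$ in $T$ correspond to those of $v$ in $S_u$.
  This gives $(*)$ and the description of $L(T)$.

  Now let $R\subset T$ be any cut, and let $w\in T\setminus R$.  The longest
  prefix $u$ of $w$ lying in $R$ has a child in $T\setminus R$.  By $(*)$ for $R$
  it ends in $I$, and by $(*)$ for $T$ it has no other child in $T$.  So
  $u\in L(R)$, and $w\in u(u^{-1}T)$. \done
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monoidal structure on $\A^\tr$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:monoidal}

\begin{blanko}{Theorem (Kock).}\label{main}
  {\em The category $\A^\tr$ has a monoidal structure whose tensor product is the
  polynomial functor $M:\A^\tr\times\A^\tr\to\A^\tr$ represented by
  \[
    \tr+\tr\xleftarrow{\ f+r\ }\ptcut+\cut
    \xrightarrow{\ \la p,\,\mathrm{id}\ra\ }\cut\xrightarrow{\ m\ }\tr ,
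  \]
  and whose unit $U:\A^0\to\A^\tr$ is represented by
  $0\leftarrow0\to I\xrightarrow{\ e\ }\tr$.}
\end{blanko}

\begin{blanko}{Description of the maps and of the elements.}\label{elements}
  Here $\cut$ is the set of cuts $R\subset T$, and $\ptcut$ is the set of cuts
  with a chosen leaf $u\in L(R)$.  The map $p$ forgets $u$, and
  \[
    m(R\subset T)=T,\quad r(R\subset T)=R,\quad
    f(R\subset T,u)=u^{-1}T,\quad e(i)=\{1_i\}.
  \]
  Thus $X\tensor Y:=M(X,Y)$ is given by~\eqref{eq:cuts}.  The sums and products
  there are finite because $T$ is a finite set.

  An element of $X\tensor Y$ consists of a cut $R\subset T$, an element $y$ of $Y$
  over $R$, and elements $x_u$ of $X$ over the trees $u^{-1}T$.  By
  Lemma~\ref{graft} the cut can be left out of this list.  So the elements of
  $X\tensor Y$ are exactly the expressions
  \[
    y\la x_u\ra_u ,
  \]
  where $y$ is any element of $Y$ and, for each leaf $u$ of $|y|$, the entry
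  $x_u$ is any element of $X$ whose root colour is the endpoint of $u$.  The
  subscript on the bracket records the leaf at which the entry is placed.
  Morphisms act entry by entry.  Writing $L(x)$ for $L(|x|)$, the lemma gives
  \begin{equation}\label{eq:rule}
    \big|y\la x_u\ra_u\big|=|y|\cup\bigcup_u u|x_u| ,
    \qquad
    L\big(y\la x_u\ra_u\big)=\bigsqcup_u uL(x_u) .
  \end{equation}
  In particular $y\la x_u\ra_u$ has the same root colour as $y$.
\end{blanko}

\begin{blanko}{Proof of associativity.}\label{assoc}
  Define $\alpha:(X\tensor Y)\tensor Z\to X\tensor(Y\tensor Z)$ by
  \[
    z\big\la\, y_u\la x_{u,v}\ra_v\big\ra_u
    \;\longmapsto\;
    z\la y_u\ra_u\,\la x_{u,v}\ra_{uv} ,
  \]
  where successive brackets are applied from left to right.
  By~\eqref{eq:rule}, each leaf of $z\la y_u\ra_u$ is $uv$ for a unique pair
  $u\in L(z)$, $v\in L(y_u)$, and it has the same endpoint as $v$.  So the two
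  sides range over the same data, and $\alpha$ is a bijection.  Both sides lie
  over the tree
  \[
    |z|\cup\bigcup_u u|y_u|\cup\bigcup_{u,v}uv|x_{u,v}| ,
  \]
  and $\alpha$ commutes with entrywise maps.  Hence it is a natural isomorphism.

  For the pentagon, take an element of $((Q\tensor X)\tensor Y)\tensor Z$, with
  entries $z$, $y_u$, $x_{u,v}$, $q_{u,v,w}$.  We omit the subscripts on the
  entries.  Applying $\alpha_{Q\tensor X,Y,Z}$ and then $\alpha_{Q,X,Y\tensor Z}$
  gives
  \begin{align*}
    z\la y\la x\la q\ra_w\ra_v\ra_u
    &\longmapsto z\la y\ra_u\,\la x\la q\ra_w\ra_{uv}\\
    &\longmapsto z\la y\ra_u\,\la x\ra_{uv}\,\la q\ra_{(uv)w}.
  \intertext{Applying $\alpha_{Q,X,Y}\tensor Z$, then $\alpha_{Q,X\tensor Y,Z}$,
  and then $Q\tensor\alpha_{X,Y,Z}$ gives}
    z\la y\la x\la q\ra_w\ra_v\ra_u
    &\longmapsto z\la y\la x\ra_v\,\la q\ra_{vw}\ra_u\\
    &\longmapsto z\la y\la x\ra_v\ra_u\,\la q\ra_{u(vw)}\\
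    &\longmapsto z\la y\ra_u\,\la x\ra_{uv}\,\la q\ra_{u(vw)}.
  \end{align*}
  The results agree, since $(uv)w=u(vw)$.
\end{blanko}

\begin{blanko}{Proof of the unit axiom.}\label{unit}
  The elements of $U$ are the colours $i\in I$, with $|i|=L(i)=\{1_i\}$.  So an
  element of $X\tensor U$ has the form $i\la x\ra_{1_i}$, where $i$ must be the
  root colour of $x$.  An element of $U\tensor Y$ has the form $y\la i_u\ra_u$,
  where $i_u$ must be the endpoint of $u$.  By~\eqref{eq:rule} they lie over
  $|x|$ and $|y|$ respectively.  Erasing the colours therefore gives natural
  isomorphisms $\rho:X\tensor U\to X$ and $\lambda:U\tensor Y\to Y$.

  For the triangle, write $1$ for $1_{i_u}$.  On $(X\tensor U)\tensor Y$, applying
  $\alpha$ and then $X\tensor\lambda$ gives
  \[
    y\big\la i_u\la x_u\ra_1\big\ra_u
    \longmapsto y\la i_u\ra_u\,\la x_u\ra_{u1}
    \longmapsto y\la x_u\ra_{u1} .
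  \]
  Since $u1=u$, this composite is $\rho\tensor Y$.  Theorem~\ref{main} is
  proved. \done
\end{blanko}

\begin{blanko}{The bialgebra and the free monad.}
  The two complements to the theorem given in~\cite{Kock:cat} can be read off
  directly.  First, the formulae for $\alpha$, $\lambda$, $\rho$ are valid for
  families of arbitrary sets, so they are isomorphisms of polynomial functors.
  Precomposition with $M$ and $U$ is thus a comonoidal structure on the category
  of polynomial functors $\A^\tr\to\A$ built from finite sums and products.  It
  sends the coordinate functor $X\mapsto X_T$ to~\eqref{eq:cuts}, which is the
  Connes--Kreimer formula for $\Delta(T)$.

  Second, by \cite[Prop.~1.2.8]{Kock:trees} the free monad $F$ on $P$ is
  represented by $I\leftarrow\tr'\to\tr\to I$, where $\tr'$ is the set of
  $P$-trees with a chosen leaf and the outer maps give the colours of that leaf
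  and of the root.  Its multiplication is grafting and its unit is given by the
  trivial trees.  So $F1=\tr$, and $FF1$ is the set of pairs $(R,(S_u))$, which
  Lemma~\ref{graft} identifies with $\cut$.  Then $m$ and $e$ are the
  multiplication and unit at $1$, the map $r$ is $F(F1\to1)$, the map $p$ is the
  pullback of $\tr'\to\tr$ along $r$, and $f$ evaluates the family $(S_u)$ at the
  chosen leaf.
\end{blanko}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beyond $P$-trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{Sec:beyond}

\begin{blanko}{Abstract trees.}
  Let $\abstr$ be a set of representatives for the isomorphism classes of
  undecorated trees.  As in \cite[7.2]{Kock:cat}, define $\tensor$ on
  $\A^{\abstr}$ by~\eqref{eq:cuts}, summing over all cuts of the representative
  $T$ and replacing the subscripts $R$ and $u^{-1}T$ by their representatives.
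  Choosing an isomorphism from each subtree to its representative identifies
  both triple products with a sum over pairs of nested cuts, so associativity
  isomorphisms exist.  But there are no addresses to make these choices
  compatible.
\end{blanko}

\begin{blanko}{Proposition.}\label{nogo}
  {\em No monoidal structure on $\A^{\abstr}$ has this functor as its tensor
  product.}
\end{blanko}

\begin{blanko}{Proof.}
  Suppose there is one.  The terminal family $\one$ is then a monoid, so
  $H=\one\tensor(-)$ is a monad.  We have
  \[
    (HY)_T=\sum_{R\in\abstr}C(R,T)\times Y_R ,
  \]
  where $C(R,T)$ is the set of cuts of $T$ isomorphic to $R$.  Let $\delta_R$ be
  the family with a single element, lying over $R$.  By naturality with respect
  to the maps $\delta_R\to Y$, the multiplication and unit of $H$ are given by
  maps $C(S,T)\times C(R,S)\to C(R,T)$ and elements of $C(T,T)$.  The monad laws
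  say that $C$ is a category.  Each $C(T,T)$ is a singleton, so every
  non-identity arrow increases the number of nodes.

  We count the factorisations of an arrow $c\in C(R,T)$ into $n\geq1$ arrows.
  They form the fibre over $c$ of the iterated multiplication
  $H^n\delta_R\to H\delta_R$.  Up to associators, this is the map
  $\one^{\tensor n}\tensor\delta_R\to\one\tensor\delta_R$ induced by
  $\one^{\tensor n}\to\one$, whose fibre over $c$ is
  $\prod_{u\in L(c)}(\one^{\tensor n})_{u^{-1}T}$.  The set
  $(\one^{\tensor n})_S=(H^{n-1}\one)_S$ has one element for each chain of cuts
  $S_1\subset\dots\subset S_n=S$, with repetitions allowed.  Hence there are as
  many factorisations as chains of cuts
  \[
    c=R_0\subset R_1\subset\dots\subset R_n=T .
  \]
  Deleting identities, respectively repetitions, writes each of these two numbers
  as $\sum_k\binom nk N_k$, where $N_k$ counts factorisations into $k$
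  non-identity arrows, respectively strict chains with $k$ steps.  The two values
  of $N_0$ agree, so by induction all $N_k$ agree:
  \begin{itemize}
    \item[$(\dagger)$] the number of factorisations of $c$ into $k$ non-identity
    arrows equals the number of strict $k$-step chains of cuts from $c$ to $T$.
  \end{itemize}

  Write $[a,b]=[b,a]$ for the tree whose bottom node is binary and carries two
  branches, made of $a$ and $b$ unary nodes.  Let $c:[1,0]\to[2,1]$ be the cut
  whose unary node lies on the longer branch.  By $(\dagger)$, it has two
  factorisations into two non-identity arrows.  Each passes through $[2,0]$ or
  $[1,1]$.  Since $C([1,0],[2,0])$ and $C([2,0],[2,1])$ are singletons, at least
  one passes through $[1,1]$.

  There are two arrows $d_1,d_2:[2,1]\to[2,2]$, but only one arrow
  $[1,1]\to[2,2]$.  As $c$ factors through $[1,1]$, it follows that $d_1c=d_2c$.
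  This arrow therefore has at least $2\cdot2=4$ factorisations into three
  non-identity arrows.  On the other hand, a cut $[1,0]\subset[2,2]$ lacks one
  node on one branch and two on the other, and these can be added in just $3$
  orders.  This contradicts $(\dagger)$. \done
\end{blanko}

\begin{blanko}{Scope of the obstruction.}
  The proposition concerns only families indexed by the \emph{set} of isomorphism
  classes of abstract trees.  It does not affect the bialgebra of abstract trees,
  nor the version over groupoids proposed in \cite[7.3]{Kock:cat}, in which the
  automorphisms are retained.
\end{blanko}

\end{document}
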